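\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def \P {\mathbb{P}}
\def \A {\mathbb{A}}
\def \C {\mathbb{C}}
\def \R {\mathbb{R}}
\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \GL {\mathrm{GL}}
\def \Sym {\mathrm{Sym}}
\def \Hom {\mathrm{Hom}}
\def \Bir {\mathrm{Bir}}
\def \Suz {\mathrm{Suz}}
\def \Co {\mathrm{Co}}
\def \Th {\mathrm{Th}}
\def \ge {\geqslant}
\def \le {\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wd}
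\DeclareMathOperator{\divi}{div}

\title{Sporadic simple groups and irrational quotients of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp numerical condition under which the quotient of a complex
algebraic torus by a finite group is birationally solid, and hence not
rational. It holds for the Conway and Suzuki groups acting on the Leech
lattice, and for the automorphism groups of the Thompson--Smith lattice and of
the Barnes--Wall lattices of rank at least $32$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

The question of whether the invariants of a finite group form a rational field
goes back to Burnside and Noether. Its multiplicative version is as follows.
Take a lattice $M\cong\Z^n$ and a finite subgroup $G\subset\GL(M)$. Then $G$
acts on the torus $T=\Spec\C[M]$, and one asks whether the unirational variety
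$T/G$ is rational. The answer is positive for $n\le 3$ (see \cite{HK},
\cite{HR}). Saltman showed that it is negative in general, using the unramified
Brauer group (see \cite{Sa}, and also \cite{Barge}).

Birational geometry offers a much stronger form of irrationality. A rationally
connected variety is \emph{birationally solid} if it is not birational to a
Mori fibre space\footnote{A \emph{Mori fibre space} is a projective variety $Y$
with $\Q$-factorial terminal singularities, together with a contraction
$Y\to B$ of a $K_Y$-negative extremal ray such that $\dim B<\dim Y$.} with a
base of positive dimension (see \cite{AO}). By \cite{BCHM}, such a variety has
no dominant rational map with uniruled fibres to a variety of positive
dimension. In dimension at least two it is therefore neither rational nor
ruled.

\begin{example}
\label{example:E8}
Let $M$ be the root lattice of type $\mathbb{E}_8$, and let $G$ be its Weyl
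group. Then $T/G\cong\A^8$ by \cite[Ch.~VI, \S3.4]{Bourbaki}, so that $T/G$ is
far from being solid. Note that the only invariants of $G$ of degree less
than~$8$ on $M\otimes\R$ are the polynomials in the invariant quadratic form.
\end{example}

A shortage of invariants of small degree is known to affect the geometry of
linear quotients.

\begin{example}
\label{example:ChSh}
The group $6.\Suz$ has a $12$-dimensional irreducible representation~$U$ with
no non-constant semi-invariants of degree less than $12$. Cheltsov and Shramov
proved in \cite{ChSh} that the corresponding quotient singularity is
weakly-exceptional. They also proved that the Hall--Janko group is the only
other sporadic group that gives rise to such a singularity. The symmetric
powers of these representations were studied from a different point of view
in~\cite{GT}.
\end{example}

The authors of \cite{ChSh} asked, in broad terms, how special properties of
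finite groups show up in the geometry of their quotients. We prove that for
quotients of tori the same shortage of invariants determines all Mori fibre
space models.

\begin{theorem}
\label{theorem:main}
Suppose that one of the following holds:
\begin{itemize}
\item $M$ is the Leech lattice, and $G$ is $2.\Co_1$ or $6.\Suz$;
\item $M$ is the Thompson--Smith lattice of rank $248$, and
$G=\Th\times\{\pm 1\}$;
\item $M$ is the Barnes--Wall lattice of rank $2^k\ge 32$, and $G$ is its
automorphism group.
\end{itemize}
Then $T/G$ is birationally solid, so that the field $\C(T)^G$ is not rational.
Moreover, $T/G$ is birational to only finitely many Mori fibre spaces, and the
group $\Bir(T/G)$ is finite.
\end{theorem}

For the Conway group the result can be made completely explicit.

\begin{theorem}
\label{theorem:Conway}
Let $M$ be the Leech lattice, and let $G=2.\Co_1$. Then $T/G$ is birational to
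exactly two Mori fibre spaces, and $\Bir(T/G)$ is trivial. In particular, $G$
is its own normalizer in the Cremona group $\Bir(T)$ of rank~$24$.
\end{theorem}

Both theorems come from a general criterion. Put $N=\Hom(M,\Z)$ and
$$
c(G,M)=\min_{0\ne u\in M}\ \min_{0\ne v\in N}\ \max_{g\in G}\
\langle u,gv\rangle .
$$
Suppose that $c(G,M)>0$ and $-1\in G$. Then every non-zero $G$-orbit in $M$
or~$N$ spans a sublattice of rank $n$. For the orbit $O$ of a primitive vector
of $N$, let $X_O\supset T$ be the toric Fano variety whose fan consists of the
cones over the faces of the polytope $\conv(O)$. We call the orbit $O$
\emph{terminal} if $\conv(O)\cap N=O\cup\{0\}$. For instance, the orbit of a
shortest vector for an invariant Euclidean norm is terminal.

\begin{theorem}
\label{theorem:criterion}
Suppose that $-1\in G$ and $c(G,M)\ge 3$.
\begin{itemize}
\item[(i)] If $O$ is a terminal orbit, then $X_O/G$ is a Mori fibre space over
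a point.
\item[(ii)] Every birational map from $T/G$ to a Mori fibre space $Y$ extends
to an isomorphism $X_O/G\to Y$ for some terminal orbit $O$. In particular,
$T/G$ is birationally solid.
\item[(iii)] If $(G',M')$ satisfies the same hypotheses, then every birational
map $T/G\dasharrow T'/G'$ is induced by an isomorphism of varieties $T\to T'$.
In particular,
$$
\Bir(T/G)\cong T^G\rtimes\big(\mathrm{Norm}_{\GL(M)}(G)/G\big).
$$
\end{itemize}
\end{theorem}

The constant $3$ cannot be lowered. Indeed, in Example~\ref{example:E8} one has
$c(G,M)=2$, which is the smallest entry of the inverse Cartan matrix. Outside
six ranks, the hypothesis on $c(G,M)$ follows from a condition that involves
only the character of the representation.

\begin{corollary}
\label{corollary:sextic}
Suppose that $-1\in G$, that the space of $G$-invariant forms of degree~$6$ on
$M\otimes\R$ is one-dimensional, and that $n\notin\{1,8,16,23,26,28\}$. Then
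$c(G,M)\ge 3$, and all conclusions of Theorem~\ref{theorem:main} hold.
\end{corollary}

Our method gives no information on stable rationality, and it does not apply
to the linear quotients of Example~\ref{example:ChSh}. So we leave open the
following

\begin{question}
Are the varieties in Theorem~\ref{theorem:main} stably rational? Is the variety
$\P(U)/\Suz$ birationally solid?
\end{question}

The closest earlier work is by Cheltsov, Dubouloz and Kishimoto \cite{CDK} (see
also~\cite[\S3]{CMS}). They study equivariant solidity of toric Fano varieties
for groups that contain the torus or a large finite subgroup of it. Our groups
meet the torus trivially, and we deal with the quotient variety itself. Thus we
have to exclude maximal singularities inside the torus, as well as those
created by the quotient map.

We use the Noether--Fano method of Iskovskikh and Manin \cite{IM} in the form
given by Corti \cite{Corti}. The estimates it requires are proved in
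Section~\ref{section:Laurent}. One of them relies on the argument of Hara and
Watanabe \cite{HW} that derives log canonicity from a Frobenius splitting.
Another uses the degeneration to cosets of subtori that is familiar from
tropical geometry (cf.~\cite{BG}). Theorem~\ref{theorem:criterion} is proved in
Section~\ref{section:Mori}. In Section~\ref{section:sporadic} we deduce the
remaining results by Venkov's method of moments \cite{Venkov}. The facts on
invariants that we need are collected in Appendix~\ref{section:invariants}.

\section{Laurent polynomials}
\label{section:Laurent}

For $u\in M$ we write $x^u$ for the corresponding monomial, and for $v\in N$ we
write $\lambda_v\colon\C^*\to T$ for the corresponding one-parameter subgroup.
Fix coordinates $x_1,\ldots,x_n$ on $T$, and put
$$
\omega=\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_n}{x_n}.
$$
Let $E$ be a prime divisor on a smooth variety birational to $T$. Put
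$A(E)=1+\ord_E(\omega)$. This is a non-negative integer. Define $\tau(E)\in N$
by $\langle u,\tau(E)\rangle=\ord_E(x^u)$. Then $\tau(E)=0$ if and only if $E$
has a centre on $T$, and in this case $A(E)$ is the usual log discrepancy.

For a non-zero $f\in\C[M]$ with Newton polytope $P$, and for $v\in N$, put
$$
m_E(f)=\ord_E(f)-\min_{u\in P}\langle u,\tau(E)\rangle,\qquad
\wid_v(f)=\max_{u,u'\in P}\langle u-u',v\rangle .
$$
Neither number changes when $f$ is multiplied by a monomial. The width
$\wid_v(f)$ is a seminorm in $v$, and
$\wid_v(f_1f_2)=\wid_v(f_1)+\wid_v(f_2)$.

\begin{lemma}
\label{lemma:Frobenius}
Let $s>0$ be such that $s(P-P)\cap M=\{0\}$. Then $s\,m_E(f)\le A(E)$ for
every $E$.
\end{lemma}

\begin{proof}
Multiplying $f$ by a monomial, we may assume that $0$ is a vertex of $P$ at
which $\tau(E)$ attains its minimum. Then $m_E(f)=\ord_E(f)$.

Shrink the variety that contains $E$ so that it has \'etale coordinates
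$t_1,\ldots,t_n$ with $E=\{t_1=0\}$, and the complement of $E$ is an open
subset of $T$ on which $f$ has no zeros. All these data are defined over a
finitely generated subring of $\C$. So for every large prime $p$ they can be
reduced to $\overline{\mathbb{F}}_p$ without changing $P$, $\ord_E(f)$
and~$A(E)$.

Let $C$ be the Cartier operator on rational $n$-forms in characteristic $p$
(see \cite[\S1.3]{BK}). For any \'etale coordinates $y_1,\ldots,y_n$ on an open
set, it is given by
$$
C\Big(\sum_{u\in\{0,\ldots,p-1\}^n}h_u^p\,y^u\,\frac{dy}{y}\Big)
=h_0\,\frac{dy}{y},\qquad
\frac{dy}{y}=\frac{dy_1}{y_1}\wedge\ldots\wedge\frac{dy_n}{y_n}.
$$
For $y=t$, the order of $\sum h_u^pt^u$ along $E$ is the minimum of the numbers
$p\ord_E(h_u)+u_1$. Hence every rational $n$-form $\eta$ satisfies
\begin{equation}
\label{eq:Cartier}
1+\ord_E(\eta)\le p\,\big(1+\ord_E(C\eta)\big).
\end{equation}

Put $e=\lfloor sp\rfloor$. The polynomial $f^e$ has a non-zero constant term,
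because $0$ is a vertex of $P$. Its exponents lie in $eP\subset ps(P-P)$, so
that $0$ is the only exponent that lies in $pM$. Taking $y=x$, we see that
$C(f^e\omega)$ is a non-zero constant multiple of $\omega$. Now
\eqref{eq:Cartier} gives $A(E)+e\ord_E(f)\le pA(E)$. It remains to divide by
$p$ and let $p$ tend to infinity.
\end{proof}

For the rest of this section, fix a number $\mu>0$ and a finite set
$O\subset N$ such that $O=-O$ and
$$
\|u\|:=\max_{v\in O}\,\langle u,v\rangle\ge 3
\quad\text{for every non-zero } u\in M.
$$
We say that a non-zero Laurent polynomial $f$ is \emph{narrow} if
$\wid_v(f)\le 2\mu$ for all $v\in O$. In this case $\|u\|\le 2s\mu$ on
$s(P-P)$, so that Lemma~\ref{lemma:Frobenius} applies to every $s<3/(2\mu)$.
This gives

\begin{corollary}
\label{corollary:two-thirds}
If $f$ is narrow, then $m_E(f)\le\frac{2}{3}\mu A(E)$ for every $E$.
\end{corollary}

Along a subvariety of codimension two, this bounds the multiplicity of $f$
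by~$\frac{4}{3}\mu$. That is not enough for our purposes, but for a coprime
pair one can do better.

\begin{lemma}
\label{lemma:codim-2}
Let $f_1$ and $f_2$ be coprime narrow Laurent polynomials, and let $Z\subset T$
be an irreducible subvariety of codimension two. Then the number
$m=\min(\mult_Zf_1,\mult_Zf_2)$ is at most $\mu$.
\end{lemma}

\begin{proof}
Suppose that $m>\mu$. For $v_1,v_2\in O$, let $\delta(Z;v_1,v_2)$ be the
degree of the morphism
$$
(\C^*)^2\times Z\to T,\qquad
(y_1,y_2,z)\mapsto\lambda_{v_1}(y_1)^{-1}\lambda_{v_2}(y_2)^{-1}z,
$$
where the degree is $0$ if the morphism is not dominant.

\emph{Step 1: one has $\delta(Z;v_1,v_2)\le 7$.} Take a general point $x\in T$,
and pull $f_1$ and $f_2$ back by the map
$(y_1,y_2)\mapsto\lambda_{v_1}(y_1)\lambda_{v_2}(y_2)x$. The set
$\{f_1=f_2=0\}$ has codimension two, so the pull-backs have finitely many
common zeros. Thus they define two curves in $\P^1\times\P^1$ of bidegree at
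most $(2\mu,2\mu)$ without common components. Both curves have multiplicity at
least $m$ at $\delta(Z;v_1,v_2)$ common points. Hence
$\delta(Z;v_1,v_2)\,m^2\le 8\mu^2$, and the assertion follows.

\emph{Step 2: degeneration to a coset.} Let $S$ be the identity component of
the stabilizer of $Z$ in $T$. Suppose that $Z$ is not a coset of $S$. Then the
image of~$Z$ in $T/S$ has positive dimension. So there is a meromorphic arc
$z(t)$ in $Z$ whose vector of orders $w\in N$ is not a cocharacter of $S$. Let
$\mathcal{Z}\subset T\times\A^1$ be the closure of
$$
\big\{(\lambda_w(t)^{-1}z,\,t)\ \big|\ z\in Z,\ t\ne 0\big\}.
$$
Its fibre over $0$ contains the limit of $\lambda_w(t)^{-1}z(t)$, so it is not
empty. Let $Z'$ be an irreducible component of this fibre. Then $Z'$ has
codimension two and is invariant under $S$ and $\lambda_w$. Thus its stabilizer
has larger dimension than~$S$.

The morphism $(\C^*)^2\times\mathcal{Z}\to T\times\A^1$ defined by the formula
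above has degree $\delta(Z;v_1,v_2)$. Since the target is normal, this degree
bounds the number of isolated points in every fibre. Therefore
$\delta(Z';v_1,v_2)\le\delta(Z;v_1,v_2)$ for all $v_1,v_2\in O$.

Furthermore, let $f$ be a narrow polynomial with $\mult_Zf\ge m$. Write
$f(\lambda_w(t)x)=t^k\tilde f(x,t)$, where $\tilde f$ is regular on
$T\times\A^1$ and $\tilde f(x,0)\ne 0$. Then $\tilde f$ has multiplicity at
least $m$ at all points of $\mathcal{Z}$. So $\tilde f(x,0)$ is a narrow
polynomial of multiplicity at least $m$ along $Z'$.

Repeating this construction, we arrive at a coset $Z_0$ of a subtorus $T_0$ of
codimension two such that $\delta(Z_0;v_1,v_2)\le 7$ for all $v_1,v_2\in O$,
and at a narrow polynomial $f_0$ with $\mult_{Z_0}f_0\ge m$. Let
$\Pi\subset M$ be the character lattice of $T/T_0$. The $m$-th power of the
ideal of $Z_0$ is $T_0$-invariant, so we may replace $f_0$ by one of its
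$T_0$-weight components. After multiplying it by a monomial, we get a narrow
polynomial $f_0\in\C[\Pi]$ of multiplicity at least $m$ at a point $z_0$ of
the two-dimensional torus $T/T_0$.

\emph{Step 3: the image of $O$ in the plane.} Let $\Gamma$ be the image of $O$
in $\Pi^\vee=\Hom(\Pi,\Z)$. If $v_1,v_2\in O$ have images $\gamma_1,\gamma_2$,
then $\delta(Z_0;v_1,v_2)=|\det(\gamma_1,\gamma_2)|$. Choose
$\gamma_1,\gamma_2\in\Gamma$ for which $d=|\det(\gamma_1,\gamma_2)|$ is
maximal. Then $1\le d\le 7$, and every element of $\Gamma$ has the form
$\alpha\gamma_1+\beta\gamma_2$ with $|\alpha|,|\beta|\le 1$.

Use $\gamma_1$ and $\gamma_2$ as coordinates to identify $\Pi$ with a
sublattice of index $d$ in~$\Z^2$. Every non-zero $(a,b)\in\Pi$ satisfies
$|a|+|b|\ge\|(a,b)\|\ge 3$. So the points $(0,0)$, $(\pm1,0)$, $(0,\pm1)$ are
distinct modulo $\Pi$, and $d\ge 5$. On the other hand, two of the eight points
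$$
(-1,0),\quad (0,0),\quad (1,0),\quad (2,0),\quad (0,\pm1),\quad (1,\pm1)
$$
are congruent modulo $\Pi$. Thus $\Pi$ contains either $(3,0)$ or one of the
vectors $(2,\pm1)$, $(1,\pm2)$. By symmetry the same holds with $(0,3)$ in
place of $(3,0)$. The lattice $\Pi$ cannot contain both $(3,0)$ and $(0,3)$,
because $d$ does not divide~$9$. So, after permuting $\gamma_1,\gamma_2$ and
changing their signs, we have $(2,-1)\in\Pi$. Then
$$
\Pi=\big\{(a,b)\ \big|\ a+2b\equiv 0 \bmod d\big\}.
$$

The inequality $\|(2,-1)\|\ge 3$ forces $\gamma_3=\gamma_1-\gamma_2$ to lie in
$\Gamma$. By maximality of $d$, all elements of $\Gamma$ also satisfy
$|\alpha+\beta|\le 1$. Hence
$$
\|(a,b)\|=\max\big(|a|,|b|,|a-b|\big)=\tfrac12\big(|a|+|b|+|a-b|\big).
$$
In particular, $\Pi$ contains neither $(1,2)$ nor $(2,2)$. This excludes $d=5$
and $d=6$. Thus $d=7$, and $\Pi^\vee$ contains the vectors
$$
e_1=\tfrac17(\gamma_1+2\gamma_2),\qquad
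e_2=\tfrac17(2\gamma_1+\gamma_3),\qquad
e_3=\tfrac17(2\gamma_3-\gamma_2).
$$

\emph{Step 4: a contradiction.} We claim that every non-zero $f\in\C[\Pi]$
satisfies
$$
\mult_{z_0}f\le\tfrac16\big(\wid_{\gamma_1}(f)+\wid_{\gamma_2}(f)
+\wid_{\gamma_3}(f)\big).
$$
Both sides are additive on products, so we may assume that $f$ is irreducible.
If $f$ vanishes on one of the curves $z_0\lambda_{e_j}(\C^*)$, then up to a
unit it is a binomial $x^u-c$. In this case the left side is $1$, and the right
side is $\|u\|/3\ge 1$. Otherwise, restriction to these curves gives
$\mult_{z_0}f\le\wid_{e_j}(f)$ for each $j$, so that
$$
\mult_{z_0}f\le\frac13\sum_{j=1}^3\wid_{e_j}(f)
\le\frac17\sum_{i=1}^3\wid_{\gamma_i}(f).
$$
The claim follows. Applied to $f_0$, it gives $m\le\mu$, contrary to our
assumption.
\end{proof}

\section{Mori fibre spaces}
\label{section:Mori}

Throughout this section we assume that $-1\in G$ and $c(G,M)\ge 3$. Our first
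aim is to show that all fixed loci are small. We need the following fact from
the geometry of numbers. In rank at most $4$ it follows from the classical
values of the Hermite constants. In rank $5$ it is the value of the
Berg\'e--Martinet constant found by Poor and Yuen.

\begin{theorem}[{\cite{PY}}]
\label{theorem:PY}
Let $\Pi$ be a non-zero Euclidean lattice of rank at most $5$. Then there are
non-zero vectors $u\in\Pi$ and $v\in\Pi^\vee$ with $|u|\cdot|v|\le\sqrt2$.
\end{theorem}

\begin{lemma}
\label{lemma:rank}
One has $\rk(g-1)\ge 6$ for every non-trivial $g\in G$.
\end{lemma}

\begin{proof}
Identify $M\otimes\R$ with $N\otimes\R$ by an invariant scalar product. Let $F$
be the image of $g-1$, and suppose that $\dim F\le 5$. The lattice dual to
$M\cap F$ is the orthogonal projection of $N$ to $F$. By
Theorem~\ref{theorem:PY}, there are a non-zero $u\in M$ and a vector $v\in N$
whose projection $v'$ is non-zero and satisfies $|u|\cdot|v'|\le\sqrt2$. The
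vector $v''=(g-1)v=(g-1)v'$ is a non-zero element of $N$, and
$|u|\cdot|v''|\le 2\sqrt2<3$. By the Cauchy--Schwarz inequality, this
contradicts $c(G,M)\ge 3$.
\end{proof}

For a divisor $E$ as in Section~\ref{section:Laurent}, let $r(E)$ be the order
of its inertia group in~$G$. This group is cyclic, and $r(E)$ is the
ramification index of $\ord_E$ over $\C(T)^G$. The next lemma is a logarithmic
form of the Reid--Tai inequality.

\begin{lemma}
\label{lemma:inertia}
If $r(E)>1$, then $A(E)\ge 3r(E)$.
\end{lemma}

\begin{proof}
Put $r=r(E)$, and let $g$ generate the inertia group. Realize $E$ on a smooth
model with a regular action of $G$. Near a general point of $E$, choose
analytic coordinates $t_1,\ldots,t_n$ such that $E=\{t_1=0\}$, the functions
$t_2,\ldots,t_n$ are $g$-invariant, and $g^*t_1=\zeta t_1$ for a primitive
$r$-th root of unity $\zeta$.

The forms $dx^u/x^u$ span a representation of $G$ isomorphic to $M\otimes\C$.
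Choose a basis $\eta_1,\ldots,\eta_n$ of it with
$g^*\eta_i=\zeta^{a_i}\eta_i$, where $0\le a_i<r$. Each $\eta_i$ is a
combination of the invariant forms $dt_1/t_1,dt_2,\ldots,dt_n$ with holomorphic
coefficients, and these coefficients must be divisible by $t_1^{a_i}$. Since
$\omega$ is proportional to $\eta_1\wedge\ldots\wedge\eta_n$, we get
$A(E)\ge\sum a_i$. The eigenvalues of $g$ are permuted by complex conjugation,
so that $\sum a_i=\frac r2\rk(g-1)$. Now apply Lemma~\ref{lemma:rank}.
\end{proof}

Let $O$ be the orbit of a primitive vector of $N$. Put $X=X_O/G$, and let
$\pi\colon X_O\to X$ be the quotient map. The components $D_v$ of the boundary
$D=X_O\setminus T$ are indexed by the vectors $v\in O$. One has
$\divi(\omega)=-D$, and $D$ is an ample $\Q$-Cartier divisor.

Every prime divisor $E$ on $X_O$ has $A(E)\le 1$. So $\pi$ is \'etale in
codimension one by Lemma~\ref{lemma:inertia}, and $K_{X_O}=\pi^*K_X$. The class
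group of $X_O$ is generated by the divisors $D_v$, which $G$ permutes
transitively. Hence every Weil divisor on $X$ is $\Q$-linearly equivalent to a
multiple of $K_X$. Thus $X$ is a $\Q$-factorial Fano variety of Picard rank
one.

We denote log discrepancies by $a(\,\cdot\,)$. Let $\bar E$ be the divisor over
$X$ that lies under~$E$. For a $\Q$-divisor $\Delta$ on $X$, one has
\begin{equation}
\label{eq:Hurwitz}
a\big(E;X_O,\pi^*\Delta\big)=r(E)\cdot a\big(\bar E;X,\Delta\big),
\end{equation}
see the proof of \cite[Proposition~5.20]{KM}.

\begin{lemma}
\label{lemma:terminal}
The variety $X$ has terminal singularities if and only if the orbit $O$ is
terminal.
\end{lemma}

\begin{proof}
The orbit $O$ is terminal if and only if the variety $X_O$ is terminal, see
\cite[Proposition~11.4.12]{CLS}. If $X$ is terminal, then so is $X_O$ by
\eqref{eq:Hurwitz}. For the converse, \eqref{eq:Hurwitz} shows that we only
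have to consider divisors with $r(E)>1$. For them, Lemma~\ref{lemma:inertia}
gives
$$
a(E;X_O)\ge a(E;X_O,D)=A(E)\ge 3r(E),
$$
so that $a(\bar E;X)\ge 3$.
\end{proof}

This proves Theorem~\ref{theorem:criterion}(i). The main point is that every
mobile linear system becomes canonical on one of the varieties $X_O/G$.

\begin{lemma}
\label{lemma:canonical}
Let $L\subset\C(T)^G$ be a vector space with $2\le\dim L<\infty$. Then there
are an orbit $O$ of a primitive vector and a rational number $\mu>0$ with the
following property. If $\mathcal{H}_X$ is the mobile linear system on
$X=X_O/G$ defined by~$L$, then $K_X+\frac1\mu\mathcal{H}_X\sim_\Q 0$, and the
pair $(X,\frac1\mu\mathcal{H}_X)$ is canonical.
\end{lemma}

\begin{proof}
Multiply $L$ by a rational function to get a space $L'\subset\C[M]$ whose
elements have no common factor. Such a space is unique up to multiplication by
a monomial. Let $P$ be the Newton polytope of a general element $f\in L'$. Then
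every $g\in G$ maps $P$ to a translate of $P$. So, if $b\in M\otimes\Q$ is the
average of the vertices of $P$, the polytope $P-b$ is $G$-invariant. It is not
a point, and hence it has dimension $n$. Since $-1\in G$, the function
$$
h(v)=\max_{u\in P}\,\langle u-b,v\rangle=\tfrac12\wid_v(f)
$$
is a $G$-invariant norm. Let $\mu$ be its minimum on $N\setminus\{0\}$, and let
$O$ be an orbit on which this minimum is attained. Then $O$ consists of
primitive vectors. The data $O$ and $\mu$ satisfy the assumptions of
Section~\ref{section:Laurent}, and $f$ is narrow.

Put $\mathcal{H}=\pi^*\mathcal{H}_X$. A general member $H$ of $\mathcal{H}$ is
the closure in $X_O$ of the divisor of zeros of $f$ on $T$. The order of $f$
along $D_v$ is $\langle b,v\rangle-\mu$. Therefore
$$
\divi(\omega)+\frac1\mu H=\frac1\mu\divi\big(fx^{-b}\big),
$$
where the right side is understood as a $\Q$-principal divisor. This shows that
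$K_X+\frac1\mu\mathcal{H}_X\sim_\Q 0$. It also computes the log discrepancy
$a(E)=a(E;X_O,\frac1\mu\mathcal{H})$. Namely, if $f$ is general with respect
to $E$, then
\begin{equation}
\label{eq:main}
a(E)=A(E)-\frac{m_E(f)}{\mu}+\frac{h(\tau(E))}{\mu}
\ge\frac{A(E)}{3}+\frac{h(\tau(E))}{\mu},
\end{equation}
where the inequality is Corollary~\ref{corollary:two-thirds}.

By \eqref{eq:Hurwitz}, it is enough to show that $a(E)\ge r(E)$ for every $E$.
If $r(E)>1$, this follows from \eqref{eq:main} and Lemma~\ref{lemma:inertia}.
So let $r(E)=1$. If $\tau(E)\ne 0$, then $h(\tau(E))\ge\mu$ by the choice of
$\mu$, and \eqref{eq:main} gives $a(E)\ge 1$. The same conclusion holds if
$A(E)\ge 3$.

In the remaining cases, $E$ has a centre $Z$ on the smooth variety $T$, and
$A(E)\le 2$. If $A(E)=1$, then $Z$ is a divisor, and $a(E)=1$ since
$\mathcal{H}$ is mobile. If $A(E)=2$, then $Z$ has codimension two, and $E$ is
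obtained by blowing up its generic point. Two general elements of $L'$ are
coprime and narrow. Hence Lemma~\ref{lemma:codim-2} gives
$a(E)=2-\frac1\mu\mult_Z\mathcal{H}\ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}(ii)]
Let $\psi\colon Y\to B$ be a Mori fibre space, and let
$\chi\colon T/G\dasharrow Y$ be a birational map. Choose a very ample divisor
$$
H_Y\sim_\Q -kK_Y+\psi^*H_B,
$$
where $k>0$ and $H_B$ is an ample $\Q$-divisor on $B$ (with $H_B=0$ if $B$ is a
point). Apply Lemma~\ref{lemma:canonical} to the space of functions given by
$|H_Y|$. We obtain $O$, $\mu$ and $X=X_O/G$. Let $\alpha\colon W\to X$ and
$\beta\colon W\to Y$ be birational morphisms from a smooth projective variety
that resolve $\chi$. Then
\begin{align*}
K_W+\tfrac1\mu\beta^*H_Y&\sim_\Q R,\\
K_W+\tfrac1k\beta^*H_Y&\sim_\Q R'+\tfrac1k\beta^*\psi^*H_B.
\end{align*}
Here $R$ is effective and $\alpha$-exceptional by Lemma~\ref{lemma:canonical}.
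The divisor $R'=K_W-\beta^*K_Y$ is effective, and its support contains every
$\beta$-exceptional divisor, because $Y$ is terminal.

Push the first relation to $Y$ and intersect it with a general curve in a fibre
of $\psi$. This gives $k\ge\mu$. Push the second relation to $X$. This shows
that $(\frac1k-\frac1\mu)\mathcal{H}_X$ is $\Q$-linearly equivalent to an
effective divisor, so that $k\le\mu$. Hence $k=\mu$ and
$$
R\sim_\Q R'+\tfrac1k\beta^*\psi^*H_B.
$$
An effective exceptional $\Q$-divisor is the only effective member of its
$\Q$-linear equivalence class. Therefore $B$ is a point, and $R=R'$.

We see that every $\beta$-exceptional divisor is $\alpha$-exceptional. Both $X$
and $Y$ are $\Q$-factorial of Picard rank one, so $\alpha$ and $\beta$ contract
the same number of divisors. Thus $X\dasharrow Y$ is an isomorphism in
codimension one. It identifies the anticanonical rings of the Fano varieties
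$X$ and $Y$, and so it is an isomorphism. Finally, the orbit $O$ is terminal by
Lemma~\ref{lemma:terminal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}(iii)]
Choose a terminal orbit $O'$ for $(G',M')$. By assertions (i) and (ii), the
given birational map extends to an isomorphism $X_O/G\to X_{O'}/G'$ for some
$O$.

The sections of $-2K_{X_O}$ are spanned by the monomials $x^u$ with
$\langle u,v\rangle\ge-2$ for all $v\in O$. Since $c(G,M)\ge 3$, only $u=0$
occurs. The form $\omega^{\otimes 2}$ is $G$-invariant. Thus $|-2K_{X_O/G}|$
consists of a single divisor, whose complement is $T/G$. The same holds for
$X_{O'}/G'$. So our map restricts to an isomorphism $T/G\to T'/G'$.

Let $T^\circ\subset T$ be the locus where $G$ acts freely. Its complement has
codimension at least $6$ by Lemma~\ref{lemma:rank}. Hence $\pi_1(T^\circ)=N$,
and $T^\circ/G$ is the smooth locus of $T/G$. The group $\pi_1(T^\circ/G)$ is
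an extension of $G$ by $N$. Since $G$ acts on $N$ faithfully, $N$ consists
exactly of the elements with finite conjugacy class. The same applies to
$(G',M')$. Therefore our isomorphism lifts to the covers defined by $N$ and
$N'$, and by normality it lifts to an isomorphism $T\to T'$.

The automorphism group of the variety $T$ is $T\rtimes\GL(M)$, and the
normalizer of $G$ in it is $T^G\rtimes\mathrm{Norm}_{\GL(M)}(G)$. This gives
the formula for $\Bir(T/G)$.
\end{proof}

\begin{remark}
Every effective $G$-invariant $\Q$-divisor $\Delta\sim_\Q-K_{X_O}$ has the form
$D+\frac1\mu\divi(f)$, where $f$ is a semi-invariant Laurent polynomial that is
narrow with respect to $O$ and $\mu$. The computation \eqref{eq:main} shows
that $(X_O,\Delta)$ is log canonical. Taking $\Delta=D$, we conclude that the
global log canonical threshold of $X_O/G$ equals $1$. This is the property
that \cite{ChSh} establishes for $\P(U)/\Suz$.
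\end{remark}

\section{Conway, Suzuki and Thompson groups}
\label{section:sporadic}

Fix a $G$-invariant Euclidean norm on $M\otimes\R$, and the dual norm on
$N\otimes\R$. For non-zero $u\in M$ and $v\in N$, put
$$
t=|u|^2|v|^2,\qquad S_j=\frac1{|G|}\sum_{g\in G}\langle u,gv\rangle^{2j}.
$$

\begin{lemma}[{cf.~\cite{Venkov}}]
\label{lemma:moments}
Suppose that the space of invariant forms of degree $2k\ge 2$ is
one-dimensional. Then $t$ is rational, and
$$
S_j=\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}\,t^j
\qquad\text{for } 1\le j\le k.
$$
\end{lemma}

\begin{proof}
As a function of $u\in M\otimes\R$, the product $|u|^{2k-2j}S_j$ is an
invariant form of degree $2k$. So $S_j$ is proportional to $|u|^{2j}$. The
coefficient is found by averaging over the unit sphere. Finally,
$t=nS_1\in\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:sextic}]
Suppose that $c(G,M)\le 2$. Since $-1\in G$, there are non-zero $u$ and $v$
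such that all numbers $\langle u,gv\rangle$ are roots of the polynomial
$z^2(z^2-1)(z^2-4)$. Then $S_3-5S_2+4S_1=0$. By Lemma~\ref{lemma:moments}, this
means that
$$
15t^2-15(n+4)t+4(n+2)(n+4)=0.
$$
Since $t$ is rational, the discriminant $15(n+4)(28-n)$ is a square. In other
words, $(n-12)^2+15y^2=256$ for some integer $y\ge 0$. The values
$y=0,\ldots,4$ give $n\in\{1,8,16,23,26,28\}$, which is excluded. Thus
$c(G,M)\ge 3$, and Theorem~\ref{theorem:criterion} applies.

The formula for $S_1$ holds for all real $u$. It shows that $\conv(Gv)$
contains the ball of radius $|v|/\sqrt n$ about the origin. Hence there are
only finitely many terminal orbits. The normalizer of $G$ in $\GL(M)$ preserves
the invariant quadratic form up to a positive factor, and this factor is $1$
because the determinants are $\pm1$. So the normalizer is finite. The group
$T^G$ is finite as well, since $-1\in G$. Therefore $\Bir(T/G)$ is finite.
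\end{proof}

Theorem~\ref{theorem:main} follows from Corollary~\ref{corollary:sextic} and
the facts listed in Appendix~\ref{section:invariants}.

From now on, let $M=N$ be the Leech lattice, and let $G=2.\Co_1$ be its
automorphism group. We use the following standard facts (see
\cite[Chapter~10]{CS} and \cite{Atlas}). The lattice is even and unimodular,
and its minimal squared length is $4$. The sets $O_4$ and $O_6$ of vectors of
squared length $4$ and $6$ are single $G$-orbits. The set $O_4$ generates the
lattice, and some element of $O_4$ is a sum of two elements of $O_4$. The
stabilizer of a vector $u\in O_4$ is $\Co_2$, and its fixed subspace is $\R u$.

\begin{lemma}
\label{lemma:Leech}
The terminal orbits are exactly $O_4$ and $O_6$.
\end{lemma}

\begin{proof}
The orbit $O_4$ consists of the shortest vectors, so it is terminal. If
$u\in O_4$ and $v\in O_6$, then $|u-v|^2\ge 4$, so that
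$\langle u,v\rangle\le 3<\langle u,u\rangle$. Hence $u\notin\conv(O_6)$, and
$O_6$ is terminal.

Now let $Gv$ be a terminal orbit different from $O_6$, and take $u\in O_4$.
Suppose that $|\langle u,gv\rangle|\le 3$ for all $g$. Then
$S_4-14S_3+49S_2-36S_1=0$. By Appendix~\ref{section:invariants}, we may use
Lemma~\ref{lemma:moments} with $k=4$, and the equation becomes
$$
t^3-60t^2+1176t-7488=(t-24)(t^2-36t+312)=0.
$$
Its only rational root is $t=24$. This gives $|v|^2=6$, which is not the case.

So we may choose $u\in O_4$ with $\langle u,v\rangle\ge 4$. The average of $v$
over the stabilizer of $u$ is $\frac14\langle u,v\rangle u$. It follows that
$u\in\conv(Gv)$. Since the orbit $Gv$ is terminal, it equals $O_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Conway}]
The normalizer of $G$ in $\GL(M)$ consists of isometries, so it equals $G$. A
point of $T^G$ is a homomorphism $M\to\C^*$ that takes a constant value $c$ on
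$O_4$. Then $c=c^2$, so that $T^G$ is trivial. By
Theorem~\ref{theorem:criterion}(iii), the group $\Bir(T/G)$ is trivial. Hence
every element of the normalizer of $G$ in $\Bir(T)$ acts trivially on
$\C(T)^G$, and so it belongs to $G$.

By Theorem~\ref{theorem:criterion} and Lemma~\ref{lemma:Leech}, the Mori fibre
spaces birational to $T/G$ are $X_{O_4}/G$ and $X_{O_6}/G$. An isomorphism
between them would induce the identity on $\C(T)^G$. This is impossible,
because their boundary divisors define different valuations of this field.
\end{proof}

\appendix
\section{Invariants of small degree}
\label{section:invariants}

Here we check that the groups of Theorem~\ref{theorem:main} have only one
invariant sextic form up to a scalar. All of them contain $-1$, and their ranks
are not among the six excluded in Corollary~\ref{corollary:sextic}.

\medskip
\emph{Suzuki and Conway groups.} The group $6.\Suz\subset 2.\Co_1$ acts on the
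complexified Leech lattice as $U\oplus U^\vee$ (see \cite{Atlas}). According to
\cite[\S2]{ChSh}, the irreducible summands of $\Sym^a(U^\vee)$ have the
following dimensions.

\begin{center}
\begin{tabular}{|c||l|}
\hline
$a$ & dimensions\\
\hline
$0,1,2,3,4,5$ & $1,\ 12,\ 78,\ 364,\ 1365,\ 4368$, respectively\\
\hline
$6$ & $364,\ 12012$\\
\hline
$7$ & $4368,\ 27456$\\
\hline
$8$ & $1365,\ 4290,\ 27027,\ 42900$\\
\hline
\end{tabular}
\end{center}

The space of invariant forms of degree $2k$ on $U\oplus U^\vee$ is
$$
\bigoplus_{a+b=2k}\Hom_{6.\Suz}\big(\Sym^a(U^\vee),\Sym^b(U^\vee)\big).
$$
For $k\le 4$, the table shows that only the term with $a=b=k$ is non-zero, and
that it is one-dimensional. So $6.\Suz$ has a single invariant form in each of
the degrees $6$ and $8$. The same then holds for $2.\Co_1$.

\medskip
\emph{Thompson group.} For the $248$-dimensional representation of
$\Th\times\{\pm1\}$, the invariant forms of degree $6$ are the multiples of the
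cube of the invariant quadratic form (see \cite{LST} and \cite{Nebe}).
Equivalently, all non-zero orbits of this group are spherical $7$-designs.

\medskip
\emph{Barnes--Wall lattices.} The same statement holds for the automorphism
group $2^{1+2k}_+.\Omega^+_{2k}(2)$ of the Barnes--Wall lattice of rank
$2^k\ge 32$ (see \cite{Bachoc} and \cite{Nebe}).

\end{document}
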